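# A growth trichotomy for permutations avoiding a vincular pattern

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the type of growth of the number of permutations of length $n$ avoiding an arbitrary vincular (generalized) pattern. This number is either $(\lambda+o(1))^n$, or $B_n(c+o(1))^n$ with $c\in\{1,2\}$ and $B_n$ the Bell number, or $n!\,(w+o(1))^n$ with $1/3\le w<1$. The case that occurs, and the value of $c$, can be read off the pattern. In particular, we determine exactly which vincular patterns satisfy the Stanley–Wilf bound. This answers questions of Elizalde and Steingrímsson.

## 1. Introduction

A *vincular pattern* $\sigma$ of length $k\ge2$ is a permutation of $[k]$ cut into *blocks* by dashes. An *occurrence* of $\sigma$ in a permutation is an order-isomorphic subsequence in which the letters of each block occupy adjacent positions. Let $\alpha_n(\sigma)$ count the permutations of $[n]$ with no occurrence. A pattern is *classical* if all its blocks are single letters.

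A block of length two is a *domino*. It is *rising* or *falling*, and it has a *low* letter and a *high* letter.

### Previous results

- Marcus and Tardos [14] proved the Stanley–Wilf bound $\alpha_n(\sigma)\le C^n$ for classical patterns.
- Claesson [5] proved that $\alpha_n(\sigma)=B_n$ for 1-23, 1-32 and their images under reversal and complementation. The other one-dash patterns of length three give the Catalan numbers.
- Elizalde [8] proved $c^nn!<\alpha_n(\sigma)<d^nn!$, with $0<c,d<1$, when some block has length at least three. He left open the patterns whose longest block is a domino, and expected "a big range of possible asymptotic behaviors". His paper [9] was partly motivated by the search for growth strictly between exponential and Bell.
- Steingrímsson [15, §8] asked which non-classical patterns satisfy the Stanley–Wilf bound. He recorded Hardarson's observation that $\alpha_n(\sigma)\ge B_n$ if some domino has letters other than $\{1,k\}$.
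- Bouvel, Guerrini, Rechnitzer and Rinaldi [3] showed by exact enumeration that 2-41-3 and some related patterns of length four satisfy the bound. To our knowledge, no longer non-classical pattern was known to do so.

### The theorem

For sets of numbers, write $A<B$ if every element of $A$ is less than every element of $B$.

Call $\sigma$ **spanning** if all its blocks are single letters, except possibly for one domino with letters $1$ and $k$.

Call $\sigma$ **aligned** if all its blocks have length at most two and its dominoes satisfy
$$\{\text{rising lows}\}<\{\text{falling lows}\}<\{\text{rising highs}\}<\{\text{falling highs}\},\tag{1}$$
or the same condition with "rising" and "falling" exchanged. The sets may be empty, and (1) compares each set with every later one. Spanning patterns are aligned.

**Theorem 1.** *Let $\sigma$ be a vincular pattern.*

1. *If $\sigma$ is spanning, then $\lim\alpha_n(\sigma)^{1/n}$ exists and is finite.*
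2. *If $\sigma$ is aligned but not spanning, then*
$$\lim_{n\to\infty}\left(\frac{\alpha_n(\sigma)}{B_n}\right)^{1/n}=\begin{cases}2&\text{if two dominoes of $\sigma$ have the same direction,}\\ 1&\text{otherwise.}\end{cases}$$
3. *If $\sigma$ is not aligned, then $\lim(\alpha_n(\sigma)/n!)^{1/n}$ exists and lies in $[1/3,1)$.*

| Examples | $\alpha_n(\sigma)$ |
|---|---|
| 2-41-3, 3-5-16-2-4 | $(\lambda+o(1))^n$ |
| 1-23-4, 13-42 | $B_n\,e^{o(n)}$ |
| 13-24, 14-23 | $2^nB_n\,e^{o(n)}$ |
| 12-34, 14-32 | $n!\,(w+o(1))^n$ |

Thus the Stanley–Wilf bound holds exactly for the spanning patterns, and no single pattern has growth strictly between exponential and Bell. For 12-34, the limit in part 3 is positive, although the data in [8] suggested that it might be zero. We do not compute the constants in parts 1 and 3, which include all classical Stanley–Wilf limits.

We use the standard estimate [7]
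$$B_n=\left(\frac{n}{e\log n}\right)^ne^{o(n)}.\tag{2}$$
We also use the Marcus–Tardos theorem [14]: an $m\times m$ zero-one matrix avoiding a fixed permutation matrix has $O(m)$ ones.

**Corollary 2.** *If $\sigma$ is aligned but not spanning, then $\alpha_n(\sigma)$ is not P-recursive.*

*Proof.* By the Perron–Kreuser theorem (see [16]), a P-recursive sequence $u_n$ that is not eventually zero satisfies $0<\limsup(|u_n|/n!^s)^{1/n}<\infty$ for some $s$. By Theorem 1 and (2), for $u_n=\alpha_n(\sigma)$ this upper limit is infinite when $s<1$ and zero when $s\ge1$. ∎

Section 2 proves part 3 and the lower bounds in part 2. Section 3 proves part 1. Sections 4 and 5 prove the upper bounds in part 2.

## 2. Constructions

### Proof of part 3

As in [8], cutting an avoider in two gives $\alpha_{m+n}\le\binom{m+n}{n}\alpha_m\alpha_n$. By Fekete's lemma the limit exists and is at most $(\alpha_k/k!)^{1/k}<1$.

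Consider the first $n$ letters of one of the periodic words
$$LHLH\cdots,\qquad LMHLMH\cdots,\qquad HMLHML\cdots.$$
Put the smallest values in the positions $L$, the largest in the positions $H$, and the rest in the positions $M$, in arbitrary orders. Each word gives a family of at least $n!/3^n$ permutations. It suffices to show that a pattern occurring in some member of each family is aligned.

Three adjacent entries form 123, 231 or 312 in the second family, and 321, 213 or 132 in the third. So all blocks have length at most two. The first family shows that all low letters are smaller than all high letters. We are done unless both directions occur.

In an occurrence in the second family, every falling domino has type $HL$. Hence each rising domino satisfies at least one of the following:

- (R1) its high letter is below all falling highs;
- (R2) its low letter is above all falling lows.

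Similarly, the third family shows that each falling domino satisfies at least one of the following:

- (F1) its high letter is below all rising highs;
- (F2) its low letter is above all rising lows.

Conditions (R1) and (F1) cannot both occur, and neither can (R2) and (F2). If some rising domino satisfies (R1), then all falling dominoes satisfy (F2), so all rising dominoes satisfy (R1). This gives (1). Otherwise all rising dominoes satisfy (R2) and all falling ones satisfy (F1). This gives (1) with the directions exchanged. ∎

### Lower bounds in part 2

An aligned pattern that is not spanning has a domino other than $\{1,k\}$. This domino and a letter outside its range form one of Claesson's Bell patterns. Hence $\alpha_n(\sigma)\ge B_n$, as Hardarson observed.

Now suppose that two dominoes have the same direction. By reversal, assume they are rising. Consider the permutations
$$w_0\,a_1b_1\,w_1\,a_2b_2\,w_2\cdots a_rb_r\,w_r,$$
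where the $a_i$ are the $r$ smallest values, the $b_i$ are the $r$ largest, and the $w_i$ are decreasing, possibly empty, words. The only ascents are the pairs $a_ib_i$. To avoid $\sigma$, it therefore suffices to forbid one combination of signs of $(a_j-a_i,\,b_j-b_i)$ for $i<j$. By symmetry, the count is the same for all four combinations, so we forbid $(+,+)$.

We use a standard argument (compare [4, 12]). The expected number of increasing subsequences of length $\ell=\lceil3\sqrt r\rceil$ in a random permutation of $[r]$ is at most $(e^2r/\ell^2)^\ell=o(1)$. So for large $r$, at least $r!/2$ matchings of the small values with the large values have height at most $3\sqrt r$ in the coordinatewise order.

For such a matching, list the pairs by decreasing height, breaking ties arbitrarily. Every such list avoids $(+,+)$. If the levels have sizes $r_i$, there are $\prod r_i!\ge r!/(3\sqrt r)^r$ lists. Hence
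$$\alpha_n(\sigma)\ge\frac{r!^2}{2(3\sqrt r)^r}(r+1)^{n-2r}\ge r^{\,n-r/2}e^{-O(r)}.$$
Taking $r=\lfloor2n/\log n\rfloor$ and using (2) gives $\alpha_n(\sigma)\ge2^nB_ne^{-o(n)}$. ∎

## 3. Spanning patterns

We represent the ascents of a permutation by vertical walls. The permutation can be recovered even if we forget the relative order of walls at disjoint heights. We count the resulting objects by a contraction argument modelled on [13, 14], with random sampling in the spirit of [6].

### Diagrams and fences

A *diagram* on the rows $[n]$ is a finite sequence of *walls*, listed from left to right. Each wall carries a nonempty set of rows, its *marks*. Its *span* is the interval from its lowest mark to its highest. A wall is *present* in the rows of its span. The *list* of a row consists of the walls present there, in order.

Two diagrams are *equivalent* if some bijection between their walls preserves the marks, and preserves the order of any two walls whose spans intersect.

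Fix $t\ge1$. A *fence* consists of walls $W_0,\dots,W_t$, in left-to-right order, and row intervals $R_1<\dots<R_t$, such that:

- each $W_j$ has a mark below $R_1$ and a mark above $R_t$;
- for all $i,j\in[t]$, some wall strictly between $W_{j-1}$ and $W_j$ has a mark in $R_i$.

In a fence-free diagram,
$$\text{no $2t+1$ walls are all marked in the same $t+2$ rows.}\tag{3}$$

We use two operations.

**Merging by $s$.** Replace each row $y$ by $\lceil y/s\rceil$.

**Thinning.** Retain some of the walls and delete the others. Move each mark of a deleted wall to the nearest retained wall on its left that is present in that row. Discard the mark if there is no such wall.

In both operations, coinciding marks are identified. Thinning does not change the spans of retained walls.

**Lemma 3.** *Both operations preserve fence-freeness.*

*Proof.* A fence in a merged diagram lifts by taking preimages of the $R_i$.

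Consider a fence in a thinned diagram, and a mark in $R_i$ strictly between $W_{j-1}$ and $W_j$. The wall $W_j$ is retained and present in that row, so the mark did not come from $W_j$ or from beyond it. It was therefore strictly between $W_{j-1}$ and $W_j$ before thinning. ∎

**Lemma 4.** *There is $\rho=\rho(t)$ such that a fence-free diagram with $n$ rows and $w$ walls has at most $\rho(n+w)$ marks.*

Geneson and Pettie [10] recently proved a linear bound for permutation matrices crossed by one such wall. We need many walls so that the condition survives thinning. The count of tight sets below is in the spirit of the visibility arguments of [11].

*Proof.* Put $s=8(2t+1)(t+1)$ and use induction on $n$. Let $M$ be the number of marks. If $n\le s$, then $M\le sw$. So assume $n>s$.

Thin the diagram, retaining each wall independently with probability $1/s$, and then merge by $s$. Let $M_1$ and $M_2$ be the numbers of marks after these two operations. By induction,
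$$\mathbb EM_2\le2\rho(n+w)/s.$$
By (3), in each group of rows being merged, at most $2t\,2^s$ walls have $t+2$ or more marks. Therefore
$$M_1\le(t+1)M_2+2t\,2^sn.$$

In each row of the original diagram, divide the marks into consecutive *batches* of $2t+1$, with at most $2t$ left over. Call a batch *tight* if its walls lie among $s$ consecutive members of the row's list.

Starting from the empty list, we can pass through the lists of all rows by at most $2w$ single insertions and deletions. When a set of walls first lies among $s$ consecutive members, it lies among at most $2s$ walls surrounding the place of the update. So at most $2w\,4^s$ sets of walls ever carry a tight batch. By (3), each does so in at most $t+1$ rows.

A batch that is not tight stretches over more than $s$ walls of its row. With probability at least $1/2$, one of these is retained. In that event, the last mark of the batch ends up within the stretch. Different batches in a row have disjoint stretches, so at most $2\,\mathbb EM_1$ batches are not tight. Altogether,
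$$M\le2tn+(2t+1)\bigl(2(t+1)4^sw+2\,\mathbb EM_1\bigr)\le(C_0+\rho/2)(n+w),$$
where $C_0$ depends only on $t$. Take $\rho=\max(s,2C_0)$. ∎

**Lemma 5.** *Let $h(N)$ be the number of equivalence classes that contain a fence-free diagram on the rows $[N]$ with at most $N$ walls. Then $h(N)=e^{O(N)}$.*

*Proof.* Let $D$ be such a diagram. It has $M\le2\rho N$ marks. Retain each wall independently with probability $1/6$.

The *offset* of a mark is the distance, in the list of its row, from its wall to the nearest retained wall strictly to the left. If there is no such wall, measure from a boundary at position $0$. Each offset has expectation at most $6$. By Markov's inequality, some outcome retains at most $N/2$ walls and has total offset at most $18M$.

Fix this outcome. Let $D_1$ be the thinned diagram, and let $D_2$ be $D_1$ merged by $2$. There are at most $h(\lceil N/2\rceil)$ possibilities for the class of $D_2$. We show that $O(N)$ further bits determine the class of $D$.

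We list marks by rows, and from left to right within a row. This *reading order* depends only on the equivalence class. To recover the class of $D_1$, specify for each mark of $D_2$ which of its two rows were marked. This suffices because walls whose spans intersect in $D_1$ also have intersecting spans in $D_2$.

Next record the following for each mark of $D$, in reading order:

- its *target*, which is the corresponding mark of $D_1$, or the symbol "discarded in row $y$";
- its offset;
- whether its wall is retained, whether it is that wall's lowest mark, and whether it is that wall's highest mark.

Place each "discarded" symbol at the start of its row. The targets then form a weakly increasing sequence in a list of at most $M+N$ items. The offsets are positive integers with sum at most $18M$. So the record has $e^{O(N)}$ possibilities.

We now reconstruct the lists of $D$ row by row. On reaching a row, we know the ordered list of *old* walls continuing from the previous row, and which of them are retained. For each mark of the row, the record and $D_1$ give its offset and the number of retained walls strictly to its left.

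Scan the positions of the row from left to right. At each position we know how many retained walls have been passed, and the distance from the last one or from the boundary. So we know which mark, if any, is at this position. If there is a mark and it is flagged as lowest, the position holds a new wall. Otherwise it holds the next old wall, or the row ends if none remains. In either case we know whether the wall is retained, and can continue.

This recovers the class of $D$. Thus $h(N)\le e^{O(N)}h(\lceil N/2\rceil)$ for $N\ge2$, and the lemma follows. ∎

### Proof of part 1

Classical patterns are covered by [14], and the case $k=2$ is trivial. By reversal, assume that the domino is $1k$, with $k\ge3$. Put $t=k-2$.

For a permutation $\pi$ of $[n]$, define a diagram $D(\pi)$ with walls $V_1,\dots,V_n$. The marks of $V_i$ are $\{\pi_i,\pi_{i+1}\}$ if $i<n$ and $\pi_i<\pi_{i+1}$, and $\{\pi_i\}$ otherwise.

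*If $\pi$ avoids $\sigma$, then $D(\pi)$ is fence-free.* Suppose that $V_{p_0},\dots,V_{p_t}$ and $R_1,\dots,R_t$ form a fence. For all $i,j\in[t]$, some entry of $\pi$ has value in $R_i$ and position in $(p_{j-1},p_j]$. If the $j$th single letter of $\sigma$ is $v$, represent it by such an entry with $i=v-1$.

If $u$ single letters precede the domino, represent the domino by $\pi_{p_u}\pi_{p_u+1}$. These two entries lie below $R_1$ and above $R_t$ respectively, so they differ from the entries already chosen. We obtain an occurrence of $\sigma$.

*The class of $D(\pi)$ determines $\pi$.* This is a normal-form argument for partially commuting letters (compare [1]). The walls satisfy
$$\min V_{i+1}\le\max V_i.\tag{4}$$
Suppose that two equivalent orderings of the same walls both satisfy (4). At the first place where they differ, let them have walls $U$ and $V$. These two walls occur in opposite orders, so their spans are disjoint. Say $U$ lies below $V$.

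In the ordering that has $U$ first, every wall from $U$ up to the predecessor of $V$ has span disjoint from that of $V$, since it follows $V$ in the other ordering. By (4) and induction, all these walls lie below $V$. Then $V$ and its predecessor violate (4). So the ordering is unique, and $\pi_i=\min V_i$.

Consequently $\alpha_n(\sigma)\le h(n)=e^{O(n)}$.

The limit exists by Arratia's argument [2]. The permutation underlying $\sigma$ is sum-indecomposable or skew-indecomposable. The avoiders are accordingly closed under direct sums or under skew sums, so $\alpha_{m+n}\ge\alpha_m\alpha_n$, and Fekete's lemma applies. ∎

## 4. The cost of a conflict

Let $\sigma$ be aligned. By reversal, assume (1). Split the real line into four intervals containing the four sets in (1) respectively. Using new letters from these intervals, we can append a domino of either direction, or complete any single letter to a domino, while preserving (1). These operations can only increase $\alpha_n(\sigma)$.

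It therefore suffices to prove
$$\alpha_n(\sigma)\le B_n(1/\kappa+o(1))^n\tag{5}$$
for patterns satisfying (1) in the following two cases.

- **Case A, $\kappa=1$.** There is exactly one rising domino and exactly one falling domino.
- **Case B, $\kappa=1/2$.** All blocks are dominoes, and both directions occur.

Let $p\ge2$ be the number of blocks. Implied constants may depend on $\sigma$ and on a parameter $\varepsilon>0$. Put
$$r=\lceil e^{\sqrt{\log n}}\rceil,\qquad\Delta=r^2=n^{o(1)}.$$

A *step* of a permutation is a pair of adjacent entries. A **conflict** consists of an ascending step $a\to b$ and a descending step $d\to c$, in either order, with
$$a\le c<b\le d.$$
We will cut an avoider into about $\nu$ segments with one conflict each. Distributing the values among the segments contributes about $\nu^n$, and each conflict costs a factor of about $n^{-\kappa}$. Maximizing over $\nu$ then gives (5). This section establishes the cost.

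A conflict involves $q\in\{3,4\}$ values $x_1<\dots<x_q$. It has one of three *shapes*:
$$(a,c,b,d)=(x_1,x_2,x_3,x_4),\qquad(x_1,x_1,x_2,x_3),\qquad(x_1,x_2,x_3,x_3).$$
Fix a shape. A *tuple* is an increasing $q$-tuple in $[n]$, with $a,c,b,d$ defined by this shape.

A list of $p$ tuples *yields* $\sigma$ if we can form a word order-isomorphic to $\sigma$ as follows. From the $j$th tuple, take $ab$ if the $j$th block is rising, $dc$ if it is falling, and any one entry if it is a single letter.

A sequence of tuples is *free* if all their entries are distinct and no $p$ terms, taken in order and with indices at least $\Delta$ apart, yield $\sigma$. Subsequences of free sequences are free.

A *box* is a product of integer intervals. A box $X=X_1\times\dots\times X_q\subseteq[n]^q$ is *separated* if $X_1<\dots<X_q$.

**Lemma 6.** *Let $X$ be a separated box. Let $Q_1,\dots,Q_p\subseteq X$ be disjoint sets of tuples, with all entries distinct, such that no list in $Q_1\times\dots\times Q_p$ yields $\sigma$. For every integer $m\ge1$, we can cover $X$ by $O(m)$ sub-boxes, each of which either misses some $Q_j$ or is designated* thin. *The thin boxes have total size $O(|X|/m)$. In Case A there are no thin boxes.*

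*Proof.* Complementation preserves (1) and exchanges the last two shapes. So we treat only the first two shapes.

**Case A.** Fix a coordinate $i$. Call a subinterval of $X_i$ *full* if it contains the $i$th entry of a tuple from every $Q_j$. Starting at the top of $X_i$, remove shortest full intervals one after another. Stop when $k$ have been removed or when the remainder is not full. Let $Y_i$ be the remainder if $k$ were removed, and let $Y_i=\varnothing$ otherwise.

Each removed interval is the union of two intervals that are not full, namely its lowest point and the rest. So $X_i\setminus Y_i$ is a union of at most $2k$ intervals that are not full. Each gives a box missing some $Q_j$.

Do this for $i=2,\dots,q$. It remains to cover $X'=X_1\times Y_2\times\dots\times Y_q$, which we may assume is nonempty. Apply the same procedure to coordinate $1$, now with the sets $Q_j\cap X'$. If fewer than $k$ intervals are removed, we obtain the required cover of $X'$.

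Otherwise $X_1$ contains full intervals $J_1<\dots<J_k$, and we derive a contradiction. Let the dominoes be $a_0b_0$ and $d_0c_0$, so that $a_0<c_0<b_0<d_0$. Represent them by tuples from the appropriate sets $Q_j\cap X'$, with first entries in $J_{a_0}$ and $J_{c_0}$ respectively. Represent the single letters as follows.

- In the first shape, take each letter $v<c_0$ from $J_v$. Take the letters in $(c_0,b_0)$, $(b_0,d_0)$ and $(d_0,k]$ from the full intervals above $Y_2$, $Y_3$ and $Y_4$ respectively.
- In the second shape, take each letter $v<b_0$ from $J_v$. Take the letters in $(b_0,d_0)$ and $(d_0,k]$ from the full intervals above $Y_2$ and $Y_3$ respectively.

Each coordinate has $k$ disjoint full intervals available. So the letters can be taken from the required sets $Q_j$ in the required order of values. This yields $\sigma$.

**Case B.** Say that a region *contains the rising part* if we can choose in it a tuple of $Q_j$ for each rising block $j$, so that their pairs $ab$ form the pattern of the rising blocks of $\sigma$. Define the falling part in the same way.

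First suppose that a box $X'\subseteq X$ does not contain the rising part. Project it to the coordinates $(a,b)$, obtaining a rectangle $Y\times Z$. Bisect both intervals repeatedly, as evenly as possible, so that level $i$ is a $2^i\times2^i$ grid, possibly with empty cells. Call a cell *full* if it meets the projection of every $Q_j\cap X'$.

The full cells avoid the permutation matrix that matches the rising lows to the rising highs. By Marcus–Tardos, level $i$ has $O(2^i)$ full cells. A full cell has at least two integers on each side, since entries are distinct and $p\ge2$. Its size is therefore at most $4|Y||Z|/4^i$.

Subdivide only the full cells, and stop at level $\lceil\log_2m\rceil$. This gives $O(m)$ cells, and the full ones among them have total size $O(|Y||Z|/m)$. Their preimages give the required cover of $X'$, with the full cells designated thin. The same argument applies to a box that does not contain the falling part.

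In the first shape, $X$ cannot contain both parts, since by (1) they would combine to yield $\sigma$. So we are done.

In the second shape, we may assume that $X$ contains the rising part. Let $y$ be least such that $X\cap\{x_1\le y\}$ contains it. Then $X\cap\{x_1<y\}$ does not contain the rising part. By (1), $X\cap\{x_1>y\}$ does not contain the falling part. The remaining box $X\cap\{x_1=y\}$ contains only one of the given tuples, so it misses some $Q_j$. ∎

**Lemma 7.** *Fix $\varepsilon>0$ and let $n$ be large. For $1\le N\le n$, a separated box $X$ contains at most $(|X|\,n^\varepsilon/N^\kappa)^N$ free sequences of length $N$.*

*Proof.* We may assume $N^\kappa>n^\varepsilon$, since otherwise the bound is trivial. Fix an integer $K\ge2p$ with $K^{\varepsilon/2}\ge2p$. Put $m=\lceil N^{1-\kappa}\rceil$, and let $T=K^h$ be the largest power of $K$ not exceeding $N^\kappa/(\Delta\log n)$.

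Divide the indices $[N]$ into $T$ intervals with lengths between $\Delta$ and $2N/T$. Regard them, in order, as the leaves of a complete $K$-ary tree.

Take a free sequence. For every internal node and every set $S$ of $2p$ of its children, let $Q_j$ consist of the terms below the $(2j-1)$st member of $S$. Terms in different $Q_j$ have indices at least $\Delta$ apart, so Lemma 6 applies. Record the resulting cover, labelling each box either as thin or by a child whose terms it misses. There are $O(Tm)$ boxes in all, so the number of possible records is $e^{O(Tm\log n)}=e^{O(N)}$.

Fix a record. For a leaf $W$, let $Z_W$ be the union of the thin boxes recorded at its ancestors. In both cases A and B,
$$|Z_W|=O(h|X|/N^\kappa).$$
Let $G_W$ consist of the points of $X\setminus Z_W$ lying in no box labelled by $W$ or by an ancestor of $W$. Every term with index in $W$ belongs to $G_W\cup Z_W$.

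Fix $x\in X$. At each internal node, fewer than $2p$ children lead to a leaf $W$ with $x\in G_W$. Otherwise, take $S$ to consist of $2p$ such children. The box containing $x$ in the cover for $S$ could then be neither thin nor labelled by a member of $S$. Hence $x\in G_W$ for at most $(2p)^h\le n^{\varepsilon/2}$ leaves.

The average of $|G_W\cup Z_W|$ over the leaves is therefore at most
$$|X|\left(\frac{n^{\varepsilon/2}}T+O\!\left(\frac h{N^\kappa}\right)\right)\le\frac{|X|\,n^{\varepsilon/2+o(1)}}{N^\kappa}.$$
By the arithmetic–geometric mean inequality, the number of sequences with this record is at most the $N$th power of twice this average. Summing over records proves the lemma. ∎

**Lemma 8.** *Fix $\varepsilon>0$ and let $n$ be large. For $1\le N\le n$, there are at most $(n^{q+\varepsilon}/N^\kappa)^N$ free sequences of length $N$.*

*Proof.* Choose $L$ with $n\le2^L<2n$. The *class* of a tuple is $(J_1,\dots,J_{q-1})$, where $J_i$ is the smallest dyadic subinterval of $[2^L]$ containing $x_i$ and $x_{i+1}$. Since $x_i$ lies in the lower half of $J_i$ and $x_{i+1}$ in the upper half, the tuples of a class $C$ form a separated box $X_C$.

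Fix the lengths $|J_i|=2^L/g_i$ and put $G=\prod g_i$. There are at most $G$ classes with these lengths, and their total size is at most $(2n)^q/G$. By Cauchy–Schwarz, and then summing over the lengths,
$$\sum_C|X_C|^{1/2}\le L^{q-1}(2n)^{q/2}.\tag{6}$$

Suppose that $N_C$ terms have class $C$, and put $\mu=N!/\prod N_C!$. Then $\prod(N/N_C)^{N_C}\le e^N\mu$. Apply Lemma 7 with $\varepsilon/2$ to the subsequence in each class. Since $\kappa\le1$, the number of free sequences is at most
$$\sum_{(N_C)}\mu\prod_C\left(\frac{|X_C|n^{\varepsilon/2}}{N_C^\kappa}\right)^{N_C}\le\left(\frac{en^{\varepsilon/2}}{N^\kappa}\right)^N\sum_{(N_C)}\mu^2\prod_C|X_C|^{N_C}.$$
By the multinomial theorem, the last sum is at most $\bigl(\sum_C|X_C|^{1/2}\bigr)^{2N}$. Now apply (6). ∎

## 5. The upper bounds in part 2

We need one elementary fact.

**Lemma 9.** *In a word with distinct letters and no conflict, every letter is larger than all earlier letters or smaller than all earlier letters.*

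*Proof.* Let $x$ be the first letter that is neither. Its predecessor $y$ is the maximum or the minimum of the letters before $x$.

If $y$ is the maximum, then on the way from a letter below $x$ to $y$ there is an ascent $a\to b$ with $a<x<b\le y$. It conflicts with $y\to x$.

If $y$ is the minimum, there is similarly a descent $d\to c$ with $y\le c<x<d$. It also conflicts with $y\to x$. ∎

Fix $0<\varepsilon<1/4$. Divide the positions into $\lceil n/\Delta\rceil$ consecutive *windows* of length at most $\Delta$. Divide the values into $r$ consecutive *bands* of size at most $2n/r$.

A *packing* is a set of conflicts, each inside one window, that use pairwise disjoint sets of positions. In an avoider, the conflicts of one shape in a packing, ordered by first position, form a free sequence. Indeed, terms with indices at least $\Delta$ apart lie in different windows.

Suppose that the positions of the ascent and of the descent in each conflict of a packing are prescribed. Let there be $\nu=\nu_1+\nu_2+\nu_3$ conflicts, counted by shape, using $P$ positions. By Lemma 8, the values at these positions have at most
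$$n^{P-(\kappa-\varepsilon)\nu}\prod_{i=1}^3(n/\nu_i)^{\nu_i}\tag{7}$$
possibilities, where factors with $\nu_i=0$ equal $1$. The product is always $e^{O(n)}$, and it is $e^{o(n)}$ if $\nu=o(n)$.

### Step 1: almost all relevant avoiders have only small packings

Put $\nu_0=\lceil n/\sqrt{\log n}\rceil$. The positions of a packing of size $\nu_0$ can be chosen in at most $2^n\Delta^{\nu_0}=e^{O(n)}$ ways. By (7), the number of avoiders with such a packing is at most
$$n^n\exp\bigl(-(\kappa-\varepsilon)n\sqrt{\log n}+O(n)\bigr).$$
By (2), this is $o(B_n)$. Discard these avoiders.

### Step 2: almost all steps follow a linear order on the bands

Take a maximal packing in a remaining avoider. Call a step *clean* if it lies inside a window and uses no position of the packing. At most $8\nu_0$ steps inside windows are not clean. By maximality, no two clean steps in the same window conflict.

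For each window, form a directed graph on the bands, with an edge $A\to B$ if some clean step of that window goes from $A$ to $B$. Call the following edges *rare*:

- all loops;
- for each band $B$, the edge $A\to B$ with $A<B$ and $A$ lowest, if there is one;
- for each band $C$, the edge $D\to C$ with $D>C$ and $D$ highest, if there is one.

Each window has at most $3r$ rare edges.

The other edges form an acyclic graph. Suppose there is a cycle, and let $A\to B$ be the edge leaving its lowest band. To return to $A$, the cycle must use an edge $D\to C$ with $A\le C<B\le D$. Neither edge is rare, so there are edges $A'\to B$ and $D'\to C$ with $A'<A$ and $D'>D$. Since $A'<C<B<D'$, the corresponding clean steps conflict. This is a contradiction.

For each window $W$, choose a linear order $\prec_W$ on the bands extending this acyclic graph. Call a step in $W$ *forward* if it goes strictly upward in $\prec_W$.

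Put $u=\lceil n/(\log n)^{1/4}\rceil$. If at least $2u$ steps lie on rare edges of their windows, then $u$ of them use disjoint positions. The sets of rare edges have at most $(r^2+1)^{3r\lceil n/\Delta\rceil}=e^{o(n)}$ possibilities. The positions of the $u$ steps have at most $2^n$ possibilities. Each of these steps has at most $3r(2n/r)^2$ possible pairs of values. So the number of such avoiders is at most
$$e^{O(n)}n^nr^{-u}\le n^n\exp\bigl(-n(\log n)^{1/4}+O(n)\bigr)=o(B_n).$$
Discard these too. In every remaining avoider, all but $8\nu_0+2u=o(n)$ of the steps inside windows are forward.

### Step 3: encoding the remaining avoiders

Cut each window into *segments* from left to right. Each segment is the shortest initial part of the remainder that contains a conflict, or the whole remainder if it contains none. Choose one conflict in each segment that has one. These conflicts form a packing, of some size $\nu<\nu_0$, using $P\le4\nu$ positions. For large $n$, the number of segments is at most
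$$\nu+\lceil n/\Delta\rceil\le U:=\nu+n/\log^2n.$$

If a segment has a conflict, then its last entry belongs to the chosen conflict. Delete this entry and call the rest the *core*. A segment with no conflict is its own core. Cores have no conflicts, so Lemma 9 applies to them. Cut the cores into *pieces* at all steps that are not forward. There are $o(n)$ pieces in all.

Record the following data.

1. The segments, the pieces, the positions of the ascent and descent in each chosen conflict, and the orders $\prec_W$. This amounts to a bounded number of subsets of $[n]$ of size $o(n)$, and $\lceil n/r^2\rceil$ orders on $r$ bands. There are $e^{o(n)}$ possibilities.
2. The values in the chosen conflicts. By (7), there are at most $e^{o(n)}n^{P-(\kappa-\varepsilon)\nu}$ possibilities.
3. The segment containing each other value. There are at most $U^{n-P}$ possibilities.
4. For each piece, the number of its entries smaller than the first entry of its core. These are $o(n)$ nonnegative integers with sum at most $n$, so there are $e^{o(n)}$ possibilities.

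These data determine the permutation. Items 1–3 give the set of values of each core, and item 4 then identifies its first entry. By Lemma 9, the smaller entries of the core appear in decreasing order and the larger entries appear in increasing order. So item 4 and the lengths of the pieces give the set of values of each piece. Finally, every step inside a piece is forward, so $\prec_W$ determines the order of its entries.

For given $\nu$ and $P$, the number of remaining avoiders is thus at most
$$e^{o(n)}\,(n/U)^P\,U^n\,n^{-(\kappa-\varepsilon)\nu}.$$
We have $(n/U)^P\le(\log^2n)^{4\nu_0}=e^{o(n)}$ and $n^{U-\nu}=e^{o(n)}$. Summing over $\nu$ and $P$, and adding back the discarded avoiders, gives
$$\alpha_n(\sigma)\le o(B_n)+e^{o(n)}\max_{U>0}U^nn^{-(\kappa-\varepsilon)U}
=o(B_n)+e^{o(n)}\left(\frac{n}{e(\kappa-\varepsilon)\log n}\right)^n.$$
Since $\varepsilon$ is arbitrary, (2) gives (5). Together with the lower bounds of Section 2, this proves part 2 and completes the proof of Theorem 1. ∎

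## References

1. A. V. Anisimov and D. E. Knuth, Inhomogeneous sorting, *Int. J. Comput. Inform. Sci.* 8 (1979).
2. R. Arratia, On the Stanley–Wilf conjecture for the number of permutations avoiding a given pattern, *Electron. J. Combin.* 6 (1999), N1.
3. M. Bouvel, V. Guerrini, A. Rechnitzer and S. Rinaldi, Semi-Baxter and strong-Baxter: two relatives of the Baxter sequence, *SIAM J. Discrete Math.* 32 (2018); arXiv:1702.04529.
4. G. Brightwell, Random $k$-dimensional orders: width and number of linear extensions, *Order* 9 (1992).
5. A. Claesson, Generalized pattern avoidance, *European J. Combin.* 22 (2001).
6. K. L. Clarkson and P. W. Shor, Applications of random sampling in computational geometry, II, *Discrete Comput. Geom.* 4 (1989).
7. N. G. de Bruijn, *Asymptotic Methods in Analysis*, North-Holland, 1958.
8. S. Elizalde, Asymptotic enumeration of permutations avoiding generalized patterns, *Adv. in Appl. Math.* 36 (2006), 138–155.
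9. S. Elizalde, Generating trees for permutations avoiding generalized patterns, *Ann. Comb.* 11 (2007).
10. J. Geneson and S. Pettie, Classification of forbidden 0–1 patterns by their extremal function, arXiv:2611.23333.
11. J. Geneson and L. Shen, Linear bounds on matrix extremal functions using visibility hypergraphs, *Discrete Math.* 338 (2015), 2437–2441.
12. B. Gunby and D. Pálvölgyi, Asymptotics of pattern avoidance in the Klazar set partition and permutation-tuple settings, arXiv:1707.07809.
13. M. Klazar, The Füredi–Hajnal conjecture implies the Stanley–Wilf conjecture, in *Formal Power Series and Algebraic Combinatorics*, Springer, 2000.
14. A. Marcus and G. Tardos, Excluded permutation matrices and the Stanley–Wilf conjecture, *J. Combin. Theory Ser. A* 107 (2004), 153–160.
15. E. Steingrímsson, Generalized permutation patterns — a short survey, in *Permutation Patterns*, Cambridge Univ. Press, 2010; arXiv:0801.2412.
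16. M. Mezzarobba and B. Salvy, Effective bounds for P-recursive sequences, *J. Symbolic Comput.* 45 (2010).
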